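# Normally regular digraphs: a 3/2-power bound, a gap below μ = k, and counterexamples to Jørgensen's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen proved that a normally regular digraph with λ = 0 and 2 ≤ μ < k has k ≥ (2+o(1))μ. We prove k > √2·μ^{3/2}, and we prove the same bound asymptotically whenever λ = o(μ). We extend his structure theorem for asymmetric digraphs with μ = k to a range of values of μ; for odd k this range is best possible infinitely often. The extremal examples form an infinite family of counterexamples to his conjecture on group divisible digraphs. The smallest counterexample has exactly 175 vertices. We also construct an infinite family of normally regular digraphs that are relations of primitive non-symmetric 3-class association schemes.

## 1. Introduction

A *normally regular digraph* NRD$(v,k,\lambda,\mu)$ is a loopless digraph on $v$ vertices whose adjacency matrix satisfies
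$$AA^t=nI+\mu J-\delta(A+A^t),\qquad n=k-\mu,\quad \delta=\mu-\lambda, \tag{1}$$
with integer parameters. Thus all out-degrees equal $k$. Two distinct vertices have $\mu$, $\lambda$ or $2\lambda-\mu$ common out-neighbours according as they are joined by 0, 1 or 2 arcs. We always assume that there is an arc and a non-adjacent pair, so $0\le\mu\le k$ and $\lambda\ge0$. We write $x^+$ for the out-neighbourhood of $x$.

The digraph is *asymmetric* if it has no 2-cycle. It is *group divisible* if it is an orientation of a complete multipartite graph. A tournament on $4u+3$ vertices is *doubly regular* if any two vertices have $u$ common out-neighbours. Such a tournament is regular, and any two vertices also have $u$ common in-neighbours.

### Previous results

Jørgensen [J] proved that $A$ is normal. Hence the counts above also hold for in-neighbours, and
$$2k\lambda+(v-2k-1)\mu=k(k-1). \tag{2}$$
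Besides a spectral characterization and a Bruck–Ryser condition, he proved the following.

* **(J1)** If $\lambda=0$ and $2\le\mu<k$, then $k\ge 2\mu+\frac12+\sqrt{2\mu+\frac14}$.
* **(J2)** An asymmetric NRD has $\mu=k$ if and only if it arises from a doubly regular tournament by replacing the vertices with independent sets of equal size.
* **(J3)** An asymmetric NRD has $k\ge2\lambda+1$. If also $2\mu>k+\lambda$, it is group divisible.
* **(J4)** A connected asymmetric NRD with four distinct eigenvalues is a relation of a 3-class association scheme.

He conjectured that *every group divisible NRD is a relation of a 3-class association scheme* [J, Conjecture 1]. He also suggested that an asymmetric NRD with five distinct eigenvalues, four of them non-real, is a relation of a 4-class scheme. Related work includes [JJKS, KS]. I know of no improvement of (J1) or (J2), and of no earlier resolution of these two questions.

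### New results

**Theorem 1.**

(a) Every NRD with $\mu>\lambda$ and $v>4k$ satisfies
$$k^2>2(\mu-\lambda)^3\Bigl(1-\frac{2k}{v}\Bigr)\Bigl(1-\frac{4k}{v}\Bigr).$$

(b) Along any sequence of NRDs with $\mu<k$, $\mu\to\infty$ and $\lambda=o(\mu)$, we have $k\ge(\sqrt2-o(1))\,\mu^{3/2}$.

(c) If $\lambda=0$ and $2\le\mu<k$, then $k>\sqrt2\,\mu^{3/2}$, and
$$2\mu(k-2\mu)(k+\mu^2-3\mu)\le(k-\mu)^2(k-\mu-1). \tag{3}$$

For example, the parameters $(15\mu+6,\,3\mu+1,\,0,\,\mu)$ pass (2), (J1) and the Bruck–Ryser test for all $\mu\ge2$. Inequality (3) excludes them for all $\mu\ge4$.

The exponent in (a) is best possible. The point graph of a generalized quadrangle of order $(q,q^2)$, with edges regarded as 2-cycles, is an NRD with $v\sim q^4$, $k\sim q^3$ and $\mu-\lambda\sim q^2/2$.

**Theorem 2.** An asymmetric NRD either has the structure described in (J2), or satisfies
$$k\le\max\{4n-1,\;n^2-n\},\qquad n=k-\mu .$$
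If $k$ is odd, the bound improves to
$$k\le\max\{4n-1,\;\tfrac12(n^{3/2}+n)\}.$$
Equality holds in this second bound for infinitely many parameter sets with $k$ odd.

For example, there is no NRD$(121,55,23,44)$, although these parameters pass the Bruck–Ryser test.

**Theorem 3.** Let $q$ be a prime power for which a doubly regular tournament on $q+2$ vertices exists. This holds for $q=5$ and for every $q=9^f$, $f\ge1$. Then there is a group divisible
$$\mathrm{NRD}\Bigl(q^2(q+2),\ \frac{q^2(q+1)}2,\ \frac{(q-1)(q^2+4)}4,\ \frac{q^2(q-1)}2\Bigr)$$
that is not a relation of any association scheme. It has five distinct eigenvalues, four of them non-real.

For $q=5$ the parameters are $(175,75,29,50)$, and no counterexample to Jørgensen's conjecture has fewer vertices.

So both questions above have negative answers, and (J4) does not extend to five eigenvalues.

**Theorem 4.** Let $q>2$ be a prime power and let $p\equiv3\pmod4$ be a prime dividing $q+1$. Put
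$$m=\frac{(q+1)(p-1)}{2p},\qquad h=\frac{(q+1)(p+1)}{4p}.$$
There is an asymmetric NRD with
$$v=q^3,\qquad k=m(q^2-1),\qquad \mu=m(m-1)(q+1),\qquad \lambda=\mu+qh-m$$
that is a relation of a primitive non-symmetric 3-class association scheme.

The first case is $(125,48,20,12)$. The only infinite family of such schemes recorded in [J] is that of Liebler and Mena [LM], whose orders are powers of 2; see also [FM]. I know of no other.

## 2. Proof of Theorem 1

Write $G=A+A^t$.

### Part (a)

We adapt the Krein-type argument for regular graphs due to Balla and Ihringer; see [BRST].

Put $\theta=n/\delta$ and $c=(2k-\theta)/v$, so that $0<c\le 2k/v<1/2$. The matrix
$$M=\theta I-G+cJ$$
annihilates the all-ones vector $\mathbf 1$. By (1), it agrees with $AA^t/\delta$ on $\mathbf 1^\perp$. So $M$ is positive semidefinite, and the Schur product theorem gives $\sum_{x,y}M_{xy}^3\ge0$.

For $g\in\{0,1,2\}$ we have
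$$(c-g)^3\le c^3-g(1-3c+3c^2).$$
Indeed, equality holds for $g=0,1$, and for $g=2$ the right side exceeds the left by $6(1-c)$. Each row of $G$ sums to $2k$, so
$$0\le(\theta+c)^3+(v-1)c^3-2k(1-3c+3c^2).$$
Since $(v-1)c\le2k$, we obtain
$$(\theta+c)^3\ge2k(1-c)(1-2c)\ge2k(1-2k/v)(1-4k/v).$$
Finally $\theta+c<(k-\mu)/\delta+1\le k/\delta$, because $\delta\le\mu$. This proves (a).

### Part (b)

We use two classical results.

* For each $\tau>-1-\sqrt2$, a connected graph with least eigenvalue at least $\tau$ and sufficiently large minimum degree is a generalized line graph [H].
* A connected regular generalized line graph is a line graph or the complement of a perfect matching [CGSS].

Suppose (b) fails. Pass to a subsequence on which $k\le(\sqrt2-\varepsilon)\mu^{3/2}$ for a fixed $\varepsilon>0$, and $k/\mu\to\kappa\in[1,\infty]$. We consider only sufficiently late terms. These digraphs are asymmetric, since $2\lambda-\mu<0$. By (2), $v/k\to2+\kappa$.

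If $\kappa>2$, then (a) gives $k=\Omega(\mu^{3/2})$, so $\kappa=\infty$. A second application of (a) gives $k^2\ge(2-o(1))\mu^3$, a contradiction. Hence $\kappa\le2$.

Consider the non-adjacency graph, with matrix $\overline G=J-I-G$. It is regular, with degree tending to infinity. By (1), its least eigenvalue is at least $-1-n/\delta\ge-2-o(1)$. So each component is a line graph or the complement of a perfect matching.

The matrix $A$ commutes with $\overline G$. It therefore preserves the eigenspace spanned by the indicator vectors of the components. Thus the digraph induced on each component has constant out-degree. An oriented perfect matching does not have constant out-degree. So each component is the line graph of a connected graph $F$.

Two non-adjacent vertices have $\mu$ common out-neighbours and $\mu$ common in-neighbours. Hence each edge of $\overline G$ lies in at least
$$v-2-4k+2\mu=(\kappa-2+2/\kappa+o(1))k>k/2$$
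triangles. An edge of the line graph arising at a vertex $z$ of $F$ lies in at most $\deg z-1$ triangles. So every degree in $F$ is either 1 or greater than $k/2$.

Since the line graph is regular, the degrees in $F$ alternate between two values along every walk. If both values exceed $k/2$, then $F$ has more than $k^2/8>v$ edges, which is impossible. So $F$ is a star.

Consequently $\overline G$ is a disjoint union of cliques of size $s=v-2k$. Their number is $v/s\to1+2/\kappa$, so it is 2 or 3. In either case $k\mid s$. By (2), $k\mid(s-1)\mu$, and hence $k\mid\mu$. This contradicts $0<\mu<k$.

### Part (c)

The digraph is asymmetric. Fix a vertex $x$, and let $U_x$ be the set of other vertices not adjacent to $x$. By (2), $|U_x|=k(k-1)/\mu$.

At most $2k(2k-1)$ edges of the underlying graph join $U_x$ to the neighbours of $x$. So the average degree inside $U_x$ is at least
$$2k-\frac{2k(2k-1)}{|U_x|}=2k-4\mu-\frac{2\mu}{k-1}.$$
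By (J1), $k-1>2\mu$. Hence some $y\in U_x$ has $d\ge2k-4\mu$ neighbours in $U_x$.

Put $B=x^+\cap y^+$, and put $i_z=|z^+\cap B|$ for $z\ne x,y$. Since $\lambda=0$, the $\mu$-set $B$ is independent, and $i_z=0$ unless $z\in U_x\cap U_y$. Counting in-neighbours of the vertices of $B$, and of the ordered pairs in $B$, gives
$$\sum_z i_z=\mu(k-2),\qquad \sum_z i_z(i_z-1)=\mu(\mu-1)(\mu-2).$$
By Cauchy–Schwarz,
$$\frac{k(k-1)}\mu-1-d=|U_x\cap U_y|\ge\frac{\mu(k-2)^2}{k+\mu^2-3\mu}.$$
This rearranges to
$$d\le\frac{(k-\mu)^2(k-\mu-1)}{\mu(k+\mu^2-3\mu)},$$
which proves (3).

For $\mu=2,3,4$, (J1) gives $k\ge7,9,12$ respectively, so $k^2>2\mu^3$.

Let $\mu\ge5$. Put $w=\sqrt{2\mu}>3$ and $\xi=k/\mu-1$. By (J1), $\xi>1+2/w$. By (3), $\varphi(\xi)>0$, where
$$\varphi(X)=X^3-(X-1)(2X+w^2-4).$$
The function $\varphi$ is convex on $[1,\infty)$. Moreover
$$\varphi(1+2/w)<\tfrac{125}{27}-\tfrac{14}3<0,\qquad \varphi(w-1)=-3w^2+13w-13<0.$$
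Therefore $\xi>w-1$, that is, $k>\mu\sqrt{2\mu}$. ∎

## 3. Group divisible digraphs

Let $\Gamma$ be a group divisible NRD with classes $V_1,\dots,V_r$ of size $s\ge2$. Put $K=I_r\otimes J_s$, so that $A+A^t=J-K$ and $k=s(r-1)/2$. Put $t=s-k+2\lambda$. Then (2) becomes
$$(s-1)n=kt. \tag{4}$$

Since $A$ is normal and regular, it commutes with $K$. So its $(i,j)$ block has all row and column sums equal to some $c_{ij}$, with $c_{ij}+c_{ji}=s$ for $i\ne j$. The matrix $S=A-A^t$ acts on class-constant vectors as the skew matrix $Q=(c_{ij}-c_{ji})$.

We have $S^2=(J-K)^2-4AA^t$. By (1), $S^2$ acts as $-4n$ on $\ker K$, and as $0$ on $\mathbf 1$. On the class-constant vectors with sum zero it acts as a scalar, which we write as $-r\gamma$. Taking traces gives
$$2kv=4nr(s-1)+r\gamma(r-1).$$
Together with (4), this yields
$$\gamma=s(s-2t),\qquad QQ^t=\gamma(rI-J). \tag{5}$$
In particular, $\gamma$ is the mean of $(2c_{ij}-s)^2$ over $i\ne j$.

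Call $\Gamma$ *exceptional* if $n>0$ and $\gamma>0$, or equivalently if $0<2t<s$. In that case its distinct eigenvalues are
$$k,\qquad \pm\sqrt{-n},\qquad \tfrac12\bigl(-s\pm\sqrt{-r\gamma}\bigr).$$

**Lemma 5.** If $\Gamma$ is not exceptional, it is a relation of a 3-class association scheme. If it is exceptional, it is not a relation of any association scheme.

*Proof.* We have $A^2=kJ-AK-AA^t$. Every entry in the $(i,j)$ block of $AK$ equals $c_{ij}$.

If $n=0$, then $\gamma=s^2$, every $c_{ij}$ is $0$ or $s$, and $AK=sA$. If $\gamma=0$, then $AK=\frac s2(J-K)$. In both cases the span of $I,A,A^t,J$ is closed under multiplication, which gives the scheme.

Conversely, suppose $\Gamma$ is a relation of a scheme. Then $A^2$ is constant on arcs, so all non-zero $c_{ij}$ are equal. Their common value is $s$ or $s/2$. Hence $\gamma=s^2$ or $\gamma=0$, and $\Gamma$ is not exceptional. ∎

**Lemma 6.** Let $\Gamma$ be exceptional. Then $r$ and $s$ are odd, $j=n/s$ is a positive integer, and
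$$(r-1)t=2j(s-1). \tag{6}$$
Moreover:

* if $s\equiv1\pmod 4$ then $s$ is a square, and if $s\equiv3\pmod4$ then $j$ is a square;
* if $r\equiv1\pmod 4$ then $r$ is a square, and if $r\equiv3\pmod4$ then $\gamma$ is a square.

*Proof.* Let $X$ be a skew-adjoint operator on a rational inner product space with Gram determinant $D$. Suppose $X^2=-aI$ with $a>0$. Then the dimension is even, say $2d$, and $\det X=a^d$. The form $(x,Xy)$ is alternating, so its determinant $Da^d$ is the square of a rational Pfaffian.

The sum-zero subspace of $\mathbb Q^s$ has a basis with Gram determinant $s$. Apply the observation to $A$ on $\ker K$, and to $Q$ on the sum-zero subspace of $\mathbb Q^r$. We find that $r(s-1)$ and $r-1$ are even, and that
$$s^r\,n^{r(s-1)/2}\qquad\text{and}\qquad r\,(r\gamma)^{(r-1)/2}$$
are squares.

So $r$ and $s$ are odd. Thus $s\mid k$, and (4) gives $s\mid n$ and (6). The remaining assertions follow from the two displayed squares. ∎

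### The bounds in Theorem 2

If $n=0$, apply (J2). So assume $n\ge1$.

If the digraph is not group divisible, (J3) gives $2(k-n)\le k+(k-1)/2$, so $k\le4n-1$. If it is group divisible with $\gamma=0$, then $t=s/2$, and (4) gives $k<2n$.

Otherwise it is exceptional. Then $s\le n$ by Lemma 6, so
$$k=n(s-1)/t\le n(n-1).$$

Suppose in addition that $k$ is odd. Then $r\equiv3\pmod4$, so $\gamma=(s-2e)^2$ for an integer $e$ with $0<e<s/2$. By (5), $st=2e(s-e)$. Since $s$ is odd,
$$s\mid e^2. \tag{7}$$
Hence $\sqrt s\le e<s/2$, which gives $t\ge2(\sqrt s-1)$. Therefore
$$k=\frac{n(s-1)}t\le\frac{n(\sqrt s+1)}2\le\frac{n(\sqrt n+1)}2 .$$
The equality statement is proved in Section 4. ∎

### Exceptional digraphs have at least 175 vertices

Suppose $\Gamma$ is exceptional and $rs<175$.

*Case $r\equiv3\pmod4$.* If $r=3$, then (6) gives $t\ge s-1$, contrary to $2t<s$. So $r\ge7$ and $s<25$. By (7), the odd number $s$ is not squarefree, so $s=9$. Since $9(9-2t)$ is a square, $t=4$. Now (6) gives $r-1=4j$, a contradiction.

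*Case $r\equiv1\pmod4$.* Here $k$ is even, so $t$ is odd. Let $\nu$ denote the 2-adic valuation. By (6),
$$\nu(r-1)=1+\nu(j)+\nu(s-1).$$
This is at least 3, because $r$ is an odd square. If $s\equiv1\pmod4$, then $s$ is a square and the value is at least 4. If $s\equiv3\pmod4$, then $j$ is a square and the value is even, so again it is at least 4.

Hence $16\mid r-1$. As $r$ is a square and $rs<175$, this forces $r=49$ and $s=3$. Then $t=1$ and $j=12$, which is not a square. This contradicts Lemma 6. ∎

## 4. The counterexamples

### The construction

We use the Wallis–Fon-Der-Flaass idea of gluing affine planes along parallel classes [W, F]. Kabanov [K] used this idea for undirected divisible design graphs.

Let $T$ be a doubly regular tournament on $q+2=4u+3$ vertices. For each vertex $i$ of $T$, take a copy $V_i$ of $\mathbb F_q^2$. Choose $q+1$ pairwise non-proportional non-zero linear forms $f_{il}$ on $V_i$, indexed by the vertices $l\ne i$.

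For each arc $i\to l$ of $T$ and all $x\in V_i$, $y\in V_l$, put
$$y\to x\ \text{ if } f_{il}(x)=f_{li}(y),\qquad x\to y\ \text{ otherwise.}$$
This orients a complete multipartite graph.

For $x\in V_i$ and $l\ne i$, consider the line $\{y\in V_l: f_{li}(y)=f_{il}(x)\}$. The set $x^+\cap V_l$ is this line if $l\to i$, and is its complement if $i\to l$. Since $T$ is regular, $k=q^2(q+1)/2$.

*Two vertices in the same class.* Let $x\ne x'$ lie in $V_i$. Exactly one $l$ has $f_{il}(x)=f_{il}(x')$. In each of the other $q$ classes, the two lines are distinct and parallel, and contribute $q$ vertices to $x^+\setminus x'^+$. Hence $|x^+\cap x'^+|=k-q^2$.

*Two vertices in different classes.* Let $x\in V_i$ and $x'\in V_{i'}$ with $i\ne i'$. In each class $V_l$ with $l\ne i,i'$, the two lines are not parallel. So the number of common out-neighbours in $V_l$ is

* $(q-1)^2$ for the $u$ common out-neighbours $l$ of $i$ and $i'$;
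* $1$ for their $u$ common in-neighbours;
* $q-1$ for the remaining $2u+1$ vertices $l$.

The total is $uq^2+q-1=(q-1)(q^2+4)/4$.

So the digraph is an NRD with the parameters of Theorem 3. It has $n=q^2$ and $c_{il}\in\{q,q^2-q\}$ for $i\ne l$. Thus $\gamma=(q^2-2q)^2>0$, and the digraph is exceptional. For $q=5$, take $T$ to be the Paley tournament on 7 vertices.

### Infinitely many values of $q$

We use two standard facts. In a group ring, $*$ denotes the involution induced by $g\mapsto g^{-1}$.

* A skew Hadamard matrix of order $4u+4$ yields a doubly regular tournament on $4u+3$ vertices [RB].
* Let $C$ be a finite cyclic group, and let $X_1,\dots,X_4\in\mathbb Z[C]$ have all coefficients $\pm1$. If $\sum X_iX_i^*=4|C|$ and $X_1+X_1^*=2$, then there is a skew Hadamard matrix of order $4|C|$ [GS].

Since $9^f+3=3(3^{2f-1}+1)$, the next lemma supplies the tournaments we need. Skew Hadamard matrices with orders of the form $3(P+1)$ appear in [S, Theorem 16], so I claim no novelty for the lemma. A proof is included for completeness. It starts from a four-block splitting of the Paley matrix; compare [XXSW].

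**Lemma 7.** If $P$ is an odd power of 3, there is a skew Hadamard matrix of order $3(P+1)$.

*Proof.* We have $P\equiv3\pmod8$. In $\mathbb F_{P^2}^*$, let $\omega$ have order 8, and let $M$ be the subgroup of odd order $(P+1)/4$. Then $\omega^P=\omega^3$, and $g^P=g^{-1}$ for $g\in M$. The elements $\omega^ig$ with $0\le i\le3$ and $g\in M$ form a transversal of $\mathbb F_P^*$.

Let $\chi$ be the quadratic character of $\mathbb F_P$, and put
$$\psi(x)=\chi\bigl((x-x^P)/\omega^2\bigr).$$
Then $\psi$ vanishes exactly on $\mathbb F_P$, and $\psi(-x)=\psi(x^P)=-\psi(x)$.

For $y\notin\mathbb F_P$, the values $\psi(yx)$ and $\psi(x)$ are the characters of two independent linear forms in $x$. So $\sum_x\psi(yx)\psi(x)=0$. The summand is constant on cosets of $\mathbb F_P^*$, so the sum over the transversal also vanishes. For $y=1$, the sum over the transversal is $P$.

Put $F_i=\sum_{g\in M}\psi(\omega^ig)\,g\in\mathbb Z[M]$. The facts above give
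$$F_{i+4}=-F_i,\qquad F_i^*=-F_{3i},\qquad \sum_{i=0}^3F_iF_i^*=P,\qquad \sum_{i=0}^3F_{i+2}F_i^*=0.$$
Set $a=F_0$, $b=F_1$, $d=-F_2$ and $e=1+a$. Then $b,d,e$ have all coefficients $\pm1$. Also $a^*=-a$, $d^*=d$ and $F_3=-b^*$. The two sums become
$$ee^*+d^2+2bb^*=P+1,\qquad b^2-b^{*2}+2ad=0. \tag{8}$$

Let $z$ have order 3. The group $C=M\times\langle z\rangle$ is cyclic. Define
$$\begin{aligned}
X_1&=e+bz-b^*z^2, & X_2&=e-bz+dz^2,\\
X_3&=e-dz+b^*z^2, & X_4&=d+b^*z+bz^2.
\end{aligned}$$
Then $X_1+X_1^*=2$.

In $\sum X_iX_i^*$, the coefficient of $z^0$ is $3(ee^*+d^2+2bb^*)=3(P+1)=4|C|$. The coefficient of $z$ is
$$(-2ab-b^{*2})+(-be^*-db^*+ed)+(-de^*-db^*+eb)+(2db^*+b^2).$$
Since $e-e^*=2a$, this equals $b^2-b^{*2}+2ad$, which is zero by (8). The coefficient of $z^2$ is its image under $*$, so it also vanishes. Now apply [GS]. ∎

The construction, Lemmas 5 and 7, and the lower bound of 175 vertices together prove Theorem 3.

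For $q=9^f$, the examples have $n=q^2\ge81$ and odd degree $k=\frac12(n^{3/2}+n)>4n-1$. This proves the equality statement of Theorem 2. ∎

## 5. Proof of Theorem 4

We work on the affine points of the Hermitian curve. This setting is related to Godsil's strongly regular graphs [G], the unitary equiangular lines of [IM], and the local schemes of [GLMS]. All identities we need are proved here.

In $\mathbb F_{q^2}$ write $\bar a=a^q$ and $N(a)=a\bar a$, and call $a+\bar a$ the trace of $a$. Let
$$\Omega=\{(a,b):b+\bar b=N(a)\},\qquad |\Omega|=q^3.$$
For $x=(a,b)$ and $y=(a',b')$ in $\Omega$, put $\langle x,y\rangle=b+\bar b'-a\bar a'$. Then $\langle y,x\rangle=\overline{\langle x,y\rangle}$ and $\langle x,x\rangle=0$. For fixed $x$ and $a'$, the value $\langle x,y\rangle$ runs exactly once through the $q$ elements of trace $N(a-a')$.

Let $U$ be the cyclic group of the $q+1$ elements of norm 1. The map $u\mapsto1/(1-u)$ is a bijection from $U\setminus\{1\}$ to the elements of trace 1. Define 0–1 matrices $L$ and $B_u$, for $u\in U\setminus\{1\}$, by
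$$L(x,y)=1\iff a=a',\qquad B_u(x,y)=1\iff\langle x,y\rangle=\frac{N(a-a')}{1-u}.$$
By the preceding remarks, the matrices $B_u-I$ are 0–1 matrices with disjoint supports, and
$$B_u^t=B_{u^{-1}},\quad B_uJ=q^2J,\quad B_uL=LB_u=J,\quad \sum_{u\ne1}B_u=J-L+qI. \tag{9}$$

**Lemma 8.** For $u,u'\in U\setminus\{1\}$,
$$B_uB_{u'}=\begin{cases}(q+1)J-qB_{uu'}&\text{if } uu'\ne1,\\ q(J-L)+q^2I&\text{if }uu'=1.\end{cases}$$

*Proof.* Put $\alpha=1/(1-u)$, $\alpha'=1/(1-u')$ and $\beta=\alpha+\alpha'-1=(1-uu')\alpha\alpha'$. Then $\bar\beta=-\beta$.

Fix $x,y$ as above and put $e=a'-a$. If $z\in\Omega$ has first coordinate $a+\xi$, then
$$\langle x,z\rangle+\langle z,y\rangle-\langle x,y\rangle=\xi(\bar\xi-\bar e).$$
For each $\xi$, exactly one such $z$ has $B_u(x,z)=1$. So $(B_uB_{u'})(x,y)$ is the number of solutions $\xi$ of
$$\langle x,y\rangle=\beta N(\xi)+\bar\alpha'\bar e\xi-\alpha'e\bar\xi+\alpha'N(e). \tag{10}$$

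If $uu'\ne1$, completing the square turns (10) into
$$N\Bigl(\xi-\frac{\alpha'e}\beta\Bigr)=\frac1\beta\Bigl(\langle x,y\rangle-\frac{N(e)}{1-uu'}\Bigr).$$
The right side is a quotient of two elements of trace zero, so it lies in $\mathbb F_q$. There is one solution if it vanishes, and there are $q+1$ otherwise.

If $uu'=1$, then $\beta=0$. For $e\ne0$, the map $\xi\mapsto\bar\alpha'\bar e\xi-\alpha'e\bar\xi$ is $q$-to-one onto the elements of trace zero, so (10) has $q$ solutions. For $e=0$, it has $q^2$ solutions if $x=y$ and none otherwise. ∎

Put $R(1)=I-L/q$, and put $R(u)=J/q^2-B_u/q$ for $u\ne1$. By (9) and Lemma 8, for all $u,u'\in U$,
$$R(u)R(u')=R(uu'),\quad R(u)^t=R(u^{-1}),\quad R(u)J=0,\quad \sum_{u\in U}R(u)=0.$$
Extend $R$ linearly to $\mathbb Z[U]$, and identify subsets of $U$ with their sums.

Choose a surjective homomorphism $U\to\mathbb Z/p$. Let $H$ be its kernel, of order $w=(q+1)/p$. Let $\Delta$ be the preimage of the non-zero squares, so $|\Delta|=m$. The non-zero squares modulo $p$ form the Paley difference set, so
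$$\Delta+\Delta^*+H=U,\qquad \Delta H=w\Delta,\qquad \Delta\Delta^*=hH+\tfrac{w(p-3)}4U.$$
Hence $X=R(\Delta)$ satisfies
$$XX^t=X^tX=-h(X+X^t),\qquad X(X+X^t)=-wX. \tag{11}$$

Now define
$$A=\sum_{u\in\Delta}(B_u-I)=\frac mqJ-mI-qX.$$
Since $\Delta$ and $\Delta^*$ are disjoint, $A$ is the adjacency matrix of an asymmetric digraph of degree $k=m(q^2-1)$. By (11),
$$(A+mI)(A+mI)^t=(m^2q-2hm)J+qh(A+A^t+2mI).$$
As $2h=q+1-m$, this is (1) with $\mu=m(m-1)(q+1)$ and $\lambda-\mu=qh-m$.

Also by (11), the span of $I,J,A,A^t$ is a commutative algebra. Thus $I$, $A$, $A^t$ and $J-I-A-A^t$ form a non-symmetric 3-class association scheme.

It remains to prove primitivity. The digraph is connected because its underlying graph has degree $2k>q^3/2$. Next, $w>1$, since $q+1=p$ would give $q\equiv2\pmod4$ and hence $q=2$. Take $u\in H\setminus\{1\}$. The non-adjacency graph contains both $B_u-I$ and $L-I$. Since $B_uL=J$, it is connected. ∎

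## 6. What remains open

I do not know whether the exponent $3/2$ is sharp when $\lambda=0$, or whether the bound for even $k$ in Theorem 2 is sharp.
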